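\documentclass[a4paper,11pt]{amsart}

\usepackage[top=2.5cm,bottom=2.7cm,outer=2.2cm,inner=2.2cm]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{An exact criterion for unbounded precautionary saving}
\author{Claude}
\date{Autonomous unpublished manuscript}

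\begin{abstract}
By a theorem of Chamberlain and Wilson, if a consumer cannot borrow and the interest rate equals her rate of time preference, then her consumption tends to infinity provided that her income is sufficiently random. We determine exactly how random it has to be. For any adapted income process with finite present value, consumption stays bounded precisely on the event that income is bounded and the errors in forecasting its present value are square summable. This holds under a growth condition on absolute prudence which all standard utility functions satisfy and which is necessary when prudence is monotone. For bounded income and power utility, we also identify the speed of divergence: in the time scale given by the accumulated variance of permanent income, rescaled consumption converges to a Bessel process.
\end{abstract}

\subjclass[2020]{91B42, 60G42, 93E20, 60F17}
\keywords{Income fluctuation problem, precautionary saving, Chamberlain--Wilson theorem, prudence, Bessel process}

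\maketitle

The income fluctuation problem is the basic model of self-insurance; see Schechtman \cite{Schechtman}, Schechtman and Escudero \cite{SchechtmanEscudero}, and Ljungqvist and Sargent \cite{LS} for a textbook account. A consumer receives a random income $y_t\geq0$, may save but not borrow at a gross interest rate $R$, and maximises $\E[\sum_t\beta^tu(c_t)]$. Her discounted marginal utility $(\beta R)^tu'(c_t)$ is then a nonnegative supermartingale, so consumption tends to infinity if $\beta R>1$. The case $\beta R<1$ leads to a stationary theory, cf.~Ma, Stachurski and Toda \cite{MST}. In the critical case $\beta R=1$, consumption has a limit $c_\infty\in[0,\infty]$, and the question is whether this limit is finite.

For bounded deterministic income it is. For nondegenerate i.i.d.~income it is not, cf.~Sotomayor \cite{Sotomayor}. This effect of risk lies behind Bewley's objection to the optimum quantity of money \cite{Bewley}, and it is the reason why the equilibrium interest rate in the model of Aiyagari \cite{Aiyagari} is below the rate of time preference. The most general result that we are aware of is due to Chamberlain and Wilson \cite{CW}. Write
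\[
Y_t:=(1-\beta)\sum_{j=0}^\infty\beta^jy_{t+j}
\]
for the annuity value of present and future income. They prove that $c_\infty=\infty$ almost surely if there is $\eps>0$ such that
\begin{equation}\label{eq:CW}
\P[\alpha\leq Y_t\leq\alpha+\eps\,|\,\cF_t]\leq1-\eps\quad\text{for all dates $t$, all histories and all }\alpha\geq0. \tag{U}
\end{equation}

Condition \eqref{eq:CW} is far from a characterisation. It is silent when risk fades over time, when risk persists on some paths only, and even for stationary income with arbitrarily calm episodes. A complete answer should have two features.
\begin{itemize}
\item[(I)] It should identify the \emph{event} $\{c_\infty<\infty\}$ in terms of the income process, without reference to the unknown optimal plan.
\item[(II)] It should need no Markov property, stationarity or boundedness of income.
\end{itemize}
This paper gives such an answer. Let $\hat Y_t$ be the conditional median of $Y_t$ given the information at time $t$. We show that, up to a null set,
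\begin{equation}\label{eq:main}
\{c_\infty<\infty\}=\Big\{\sup_{t}y_t<\infty\ \text{ and }\ \sum_{t}(Y_t-\hat Y_t)^2<\infty\Big\}. \tag{$*$}
\end{equation}
The right-hand side involves neither the utility function nor initial wealth. The inclusion ``$\subset$'' sharpens the theorem of Chamberlain and Wilson for smooth utility functions. The inclusion ``$\supset$'' is its converse and takes most of the work. We keep the interest rate constant throughout, whereas \cite{CW} also treats random rates.

To see why squares appear, recall from Hall \cite{Hall} that an unconstrained consumer with quadratic utility changes her consumption by exactly the news about her permanent income. A prudent consumer adds an upward drift, roughly proportional to the variance of this news. One therefore expects divergence if and only if the variances have an infinite sum, much as in Kakutani's theorem \cite{Kakutani}. However, consumption also responds to the prospect of future risk, to disasters that never occur and to a distant borrowing constraint. The proof has to show that the total effect of these is finite.

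In Section \ref{sec:forecast}, we study the event on the right-hand side of \eqref{eq:main} and compute it for bounded and for stationary income.

In Section \ref{sec:main}, we prove \eqref{eq:main}. For the converse inclusion, we compare the consumer with an unconstrained one who has exponential utility.

In Section \ref{sec:prudence}, we show that our assumption on preferences is sharp: \eqref{eq:main} can fail as soon as absolute prudence grows logarithmically.

In Section \ref{sec:bessel}, we determine how fast consumption diverges. For constant relative risk aversion $\gamma$, the scaling limit is a Bessel process of dimension $\gamma+2$. Two auxiliary results are proved in the appendix.

\section{Definition and characterisation of forecastable income}\label{sec:forecast}

Fix a filtered probability space $(\Omega,\cF,(\cF_t)_{t\in\NN_0},\P)$. We write $\E_t$, $\P_t$ and $\Var_t$ for conditioning on $\cF_t$, and $\Delta x_{t+1}:=x_{t+1}-x_t$. Relations between random variables and between events hold up to null sets. Let $\beta\in(0,1)$, $R:=1/\beta$ and $r:=R-1$. An \emph{income process} is a nonnegative adapted process $y$ with $Y_0<\infty$. The process $Y$ is in general not adapted. It satisfies
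\begin{equation}\label{eq:Y}
Y_{t+1}=RY_t-ry_t.
\end{equation}

\begin{definition}
A \emph{forecast} is an adapted process $Z$ with values in $[0,\infty)$. Its \emph{revisions} are
\[
e_{t+1}:=Z_{t+1}-RZ_t+ry_t,\quad t\in\NN_0,
\]
and we set
\[
B(Z):=\Big\{\sup_ty_t<\infty,\ \sum_t(Y_t-Z_t)^2<\infty\Big\}.
\]
Let $\hat Y_t$ be the smallest median of the conditional law of $Y_t$ given $\cF_t$. We say that income is \emph{forecastable} on the event $B:=B(\hat Y)$.
\end{definition}

The next lemma expresses $B(Z)$ through adapted quantities and shows that no forecast does better than the median.

\begin{lemma}\label{lem:B}
Let $Z$ be a forecast with revisions $e$. Then:
\begin{enumerate}
\item[(a)] $B(Z)=\{\sup_ty_t<\infty,\ \sup_tZ_t<\infty,\ \sum_te_t^2<\infty\}$.
\item[(b)] $B(Z)\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Set $\delta_t:=Y_t-Z_t$. By \eqref{eq:Y}, $e_{t+1}=R\delta_t-\delta_{t+1}$. As $Y$ is bounded whenever $y$ is, this gives ``$\subset$''. On the right-hand side, $\delta$ is bounded, so iteration gives $\delta_t=\sum_{j\geq1}\beta^je_{t+j}$. By the Cauchy--Schwarz inequality,
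\begin{equation}\label{eq:delta}
\delta_t^2\leq\frac1r\sum_{j\geq1}\beta^je_{t+j}^2,
\end{equation}
and summing over $t$ gives ``$\supset$''.

(b) Fix $K\in\NN$ and let $A:=\{\sum_t\delta_t^2\leq K\}$. The series $\sum_t\E_t[\delta_t^2\1_A]$ has expectation at most $K$ and hence converges. By the definition of a median, $\P_t[|\delta_t|\geq|\hat Y_t-Z_t|]\geq\frac12$. Therefore
\[
(\hat Y_t-Z_t)^2\leq4\,\E_t[\delta_t^2\1_A]\quad\text{on }\{\P_t[A]\geq\tfrac34\}.
\]
Since $\P_t[A]\to1$ on $A$, the sequence $\hat Y-Z$ is square summable on $A$, and then so is $Y-\hat Y$. Now take the union over $K$.
\end{proof}

\begin{remark}\label{rem:B}
(a) By Lemma \ref{lem:B}(b), $B$ is the largest of the events $B(Z)$. It is therefore invariant under equivalent changes of measure, and it grows with the filtration.

(b) Condition \eqref{eq:CW} implies $\P[B]=0$. Indeed, let $A_n:=\{|Y_t-\hat Y_t|\leq\eps/2\text{ for all }t\geq n\}$. Then $\P_t[A_n]\leq1-\eps$ for $t\geq n$, while $\P_t[A_n]\to\1_{A_n}$. So every $A_n$ is null.
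\end{remark}

For bounded income, forecastability can be read off from conditional variances. Define
\begin{equation}\label{eq:V}
V_t:=\sum_{j=0}^{t-1}\Var_j\big[\E_{j+1}[Y_{j+1}]\big],\quad t\in\NN_0\cup\{\infty\}.
\end{equation}
We shall use L\'evy's extension of the Borel--Cantelli lemma in the following form, cf.~\cite{Freedman}. If $X$ is a nonnegative, uniformly bounded, adapted process, then $\sum_tX_{t+1}$ and $\sum_t\E_t[X_{t+1}]$ converge on the same event, and outside this event the ratio of their partial sums tends to $1$.

\begin{proposition}\label{prop:bounded}
If $y$ is bounded by a constant, then
\[
B=\Big\{\sum_t\Var_t[Y_t]<\infty\Big\}=\{V_\infty<\infty\}.
\]
\end{proposition}

\begin{proof}
The revisions $e$ of $\hat Y$ are bounded by some constant $D$. Fix $K\in\NN$ and let $\tau$ be the first time $t$ with $e_1^2+\dots+e_t^2>K$. By \eqref{eq:delta},
\[
\E\Big[\sum_{t<\tau}\Var_t[Y_t]\Big]\leq\E\Big[\sum_{t<\tau}(Y_t-\hat Y_t)^2\Big]\leq\frac1r\sum_{j\geq1}\beta^j(K+jD^2)<\infty.
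\]
On $B$, we have $\tau=\infty$ for large $K$. So the first event is contained in the second. The second is contained in the third because $\Var_t[Y_t]=\beta^2\Var_t[Y_{t+1}]\geq\beta^2\Delta V_{t+1}$.

Finally, by \eqref{eq:Y}, the forecast $\bar Z_t:=\E_t[Y_t]$ has the bounded revisions
\begin{equation}\label{eq:ebar}
\bar e_{t+1}=\E_{t+1}[Y_{t+1}]-\E_t[Y_{t+1}],\quad\text{with }\E_t[\bar e_{t+1}^2]=\Delta V_{t+1}.
\end{equation}
Hence $\sum_t\bar e_t^2<\infty$ on $\{V_\infty<\infty\}$, and Lemma \ref{lem:B} gives $\{V_\infty<\infty\}\subset B(\bar Z)\subset B$.
\end{proof}

Call income \emph{stationary and ergodic} if there is an ergodic measure-preserving map $\vartheta$ of $\Omega$ such that $y_t=y_0\circ\vartheta^t$ and $\cF_t=\vartheta^{-t}\cF_0$ for all $t$.

\begin{proposition}\label{prop:stationary}
Let income be stationary and ergodic. If $y_0$ is bounded and $Y_0$ is almost surely equal to an $\cF_0$-measurable random variable, then $\P[B]=1$. Otherwise, $\P[B]=0$.
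\end{proposition}

\begin{proof}
The sequences $y$ and $Y-\hat Y$ are stationary and ergodic. Hence $\sup_ty_t$ equals the essential supremum of $y_0$, and $\sum_t(Y_t-\hat Y_t)^2=\infty$ almost surely unless $Y_0=\hat Y_0$ almost surely.
\end{proof}

\section{Characterisation of unbounded consumption}\label{sec:main}

From now on, $u:(0,\infty)\to\mathbb R$ is three times continuously differentiable, with $u'>0$ and $\sup_{0<x\leq N}u''(x)<0$ for every $N$. We extend $u$ and $u'$ to $0$ by their possibly infinite limits. The \emph{absolute prudence} of $u$, in the sense of Kimball \cite{Kimball}, is $\pi:=-u'''/u''$.

Fix initial assets $a_0>0$. A \emph{plan} is a nonnegative adapted process $c$ whose assets
\[
a_{t+1}:=R(a_t+y_t-c_t)
\]
are nonnegative at all times. A plan is \emph{optimal} if $\E[\sum_t\beta^t|u(c_t)|]<\infty$ and it maximises $\E[\sum_t\beta^tu(c_t)]$ among all plans with this property. Proposition \ref{prop:existence} gives a mild condition for existence. In the sequel, $c$ denotes an optimal plan. It is convenient to measure assets by their annuity value $b_t:=(1-\beta)a_t$, so that
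\begin{equation}\label{eq:b}
b_{t+1}=Rb_t+r(y_t-c_t).
\end{equation}

We begin with the first-order conditions. They are classical, cf.~\cite{Schechtman,CW}, but we prove them because neither $u$ nor $y$ is assumed bounded.

\begin{lemma}\label{lem:foc}
The optimal plan has the following properties.
\begin{enumerate}
\item[(a)] $c_t\geq b_t+(1-\beta)y_t$ for all $t$.
\item[(b)] $u'(c)$ is a supermartingale. In particular, $c_\infty:=\lim_tc_t$ exists in $[0,\infty]$.
\item[(c)] $u'(c_t)=\E_t[u'(c_{t+1})]$ on $\{b_{t+1}>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If not, there are $t$ and $k,\eps>0$ such that $A:=\{c_t+\eps\leq k\leq(1-\beta)(a_t+y_t)\}$ has positive probability. On $A$, we consume $\eps$ more at time $t$ and make up the shortfall out of later consumption in excess of $k$. Precisely, set $\tilde c_t:=c_t+\eps$, $\delta_{t+1}:=R\eps$ and, for $s>t$,
\[
h_s:=\delta_s\wedge(c_s-k)^+,\qquad\tilde c_s:=c_s-h_s,\qquad\delta_{s+1}:=R(\delta_s-h_s).
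\]
Elsewhere let $\tilde c:=c$. On $A$, the new assets are $\tilde a_s=a_s-\delta_s$ for $s>t$. If $\delta_{s+1}=0$, then $\tilde a_{s+1}\geq0$. If $\delta_{s+1}>0$, then $\tilde c_j\leq k$ for $t\leq j\leq s$, and induction gives $\tilde a_{j+1}\geq R(\frac{k}{1-\beta}-k)=\frac k{1-\beta}$ for these $j$. So $\tilde c$ is a plan. On $A$, the gain in utility at time $t$ exceeds $\eps u'(k)$ by strict concavity. The loss at time $s>t$ is at most $h_su'(k)$, and $\sum_{s>t}\beta^{s-t}h_s\leq\eps$. This contradicts optimality.

(b) Let $\delta>0$ and $A\in\cF_t$ with $A\subset\{c_t\geq\delta\}$. On $A$, lower $c_t$ by $\eps\leq\delta/2$ and raise $c_{t+1}$ by $R\eps$. Optimality gives
\[
\E\Big[\frac{u(c_{t+1}+R\eps)-u(c_{t+1})}{R\eps}\1_A\Big]\leq\E\Big[\frac{u(c_t)-u(c_t-\eps)}{\eps}\1_A\Big].
\]
Let $\eps\downarrow0$, using monotone convergence on the left and bounded convergence on the right. This yields $\E_t[u'(c_{t+1})]\leq u'(c_t)$ on $\{c_t>0\}$, and on $\{c_t=0\}$ the inequality is trivial. Moreover, $u'(c_0)\leq u'(b_0)<\infty$ by (a). So $u'(c)$ is a positive supermartingale and converges. As $u'$ is continuous and strictly decreasing, $c$ converges in $[0,\infty]$.

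(c) Let $A\in\cF_t$ with $A\subset\{b_{t+1}\geq\delta\}$. By (a), $c_{t+1}\geq\delta$ on $A$. We may thus raise $c_t$ by $\eps$ and lower $c_{t+1}$ by $R\eps\leq\delta/2$ on $A$. The argument in (b) now gives the opposite inequality.
\end{proof}

The converse to the theorem of Chamberlain and Wilson needs a restriction on preferences.

\begin{assumption}\label{ass:prudence}
The function $\kappa(N):=1\vee\max_{1\leq x\leq N}\pi(x)$ satisfies $\liminf_{N\to\infty}\kappa(N)/\log N=0$.
\end{assumption}

This holds whenever prudence is bounded above at infinity, and so for power, logarithmic and exponential utility and for every utility with decreasing absolute prudence. We can now state our main result.

\begin{theorem}\label{thm:main}
For every income process, $\{c_\infty<\infty\}\subset B$. Under Assumption \ref{ass:prudence},
\[
\{c_\infty<\infty\}=B.
\]
\end{theorem}

The first assertion rests on the fact that consumption reveals a forecast of income, an idea familiar from Campbell \cite{Campbell}. For the second, we use a nonstationary version of the explicit solution for exponential utility, cf.~Caballero \cite{Caballero}, and compare Euler equations in the manner of Pratt \cite{Pratt} and Kimball \cite{Kimball}.

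\begin{proof}
By Doob's decomposition, $u'(c)$ is a nonnegative martingale minus a convergent nondecreasing process. An $L^1$-bounded martingale has square summable increments by Austin's theorem \cite{Austin}, and hence so does $u'(c)$. On $\{c_\infty<\infty\}$, the path of $c$ stays in a bounded set, on which $|u''|$ is bounded away from zero. Thus $\sum_t(\Delta c_{t+1})^2<\infty$ on this event. By Lemma \ref{lem:foc}(a), $Z:=c-b$ is a forecast, and both $Z$ and $y$ are bounded on $\{c_\infty<\infty\}$. By \eqref{eq:b}, the revisions of $Z$ are
\[
c_{t+1}-b_{t+1}-R(c_t-b_t)+ry_t=\Delta c_{t+1}.
\]
So Lemma \ref{lem:B} gives $\{c_\infty<\infty\}\subset B(Z)\subset B$.

For the converse, suppose that Assumption \ref{ass:prudence} holds. Let now $Z:=\hat Y$, with revisions $e$. For an integer $K\geq1\vee b_0$, set
\[
\Omega_K:=\Big\{\sup_tZ_t\leq K,\ \sum_te_t^2\leq K^2\Big\}.
\]
By Lemma \ref{lem:B}(a) and since $c_t\leq a_t+y_t$, it suffices to show that $\sup_tb_t<\infty$ on $\Omega_K$. Put $w_t:=b_t+Z_t$ and $s_t:=w_t-c_t$. Lemma \ref{lem:foc}(a), \eqref{eq:b} and the definition of $e$ give
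\begin{align}
s_t&\leq Z_t,\label{eq:s}\\
w_{t+1}&=w_t+rs_t+e_{t+1}=c_t+Rs_t+e_{t+1},\label{eq:w}\\
c_{t+1}&\geq b_{t+1}\geq c_t+Rs_t-RZ_t.\label{eq:floor}
\end{align}
Define the constants
\[
H:=2RK,\qquad\bar d:=K+H/r,\qquad L:=1+R\bar d,
\]
fix $N\geq R\bar d+2RH/r$, and let $\kappa:=\kappa(2N)$. The letter $\Gamma$ denotes a quantity of the form $\exp(C\kappa)$, where $C$ depends only on $\beta$ and $K$ and may change from line to line. As $\kappa\geq1$, it absorbs constants and powers of $\kappa$.

\emph{Step 1: A benchmark for consumption.} Let
\[
\tau:=\inf\Big\{t\geq0:\ Z_t>K\ \text{ or }\ \sum_{j=1}^te_j^2>K^2\ \text{ or }\ b_t>N\Big\},\qquad\xi_t:=e_t\1_{\{t<\tau\}}-RK\1_{\{t=\tau\}},\quad t\geq1.
\]
Then $\sum_t\xi_t^2\leq H^2$. Let $q$, $\eta$ and $G$ be the processes that Lemma \ref{lem:cara} associates with $\xi$ and $\kappa$. Thus $|q_t|\leq H/r$, $|\eta_t|\leq2RH/r$, $G_t=\eta_1+\dots+\eta_t$ and
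\begin{equation}\label{eq:eta}
\eta_{t+1}=Rq_t-q_{t+1}+\xi_{t+1},\qquad\E_t[\exp(-\kappa\eta_{t+1})]=1,\qquad\E\Big[\sum_t\eta_t^2+\sup_t|G_t|\Big]\leq\Gamma.
\end{equation}
Moreover, $q_t=0$ on $\{\tau\leq t\}$ by \eqref{eq:qbound}. For $t<\tau$, define the benchmark $v_t$ and the shortfall $d_t$ by
\[
v_t:=w_t-q_t,\qquad d_t:=v_t-c_t=s_t-q_t.
\]
Then $v_t\leq N+\bar d$, and $d_t\leq\bar d$ by \eqref{eq:s}. For $t+1<\tau$, \eqref{eq:w} gives
\begin{equation}\label{eq:v}
v_{t+1}=c_t+Rd_t+\eta_{t+1}=v_t+rd_t+\eta_{t+1}.
\end{equation}
For $t+1=\tau$, we define $v_\tau$ by \eqref{eq:v} and set $d_\tau:=v_\tau-c_\tau$. Then $v_\tau=c_t+Rs_t-RK$, so that $d_\tau\leq0$ by \eqref{eq:floor}. In both cases, $v_{t+1}\leq2N$ by the choice of $N$. Finally, set
\[
p_t:=\big(\exp(\kappa d_t^+)-1\big)\1_{\{t<\tau\}}\in[0,\Gamma],\qquad D_t:=\{t<\tau,\ v_t\geq L,\ d_t>0\}\in\cF_t.
\]

\emph{Step 2: The Euler equation.} We claim that, with $\lambda:=\sqrt\beta$,
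\begin{equation}\label{eq:p}
p_t\leq\lambda\,\E_t[p_{t+1}]+\Gamma\,\E_t[\eta_{t+1}^2]\quad\text{on }D_t.
\end{equation}
On $D_t$, we have $1\leq L-\bar d\leq c_t\leq v_t\leq2N$, and \eqref{eq:floor} gives
\[
c_{t+1}\geq b_{t+1}\geq v_t+rd_t+Rq_t-RK\geq L-R\bar d=1.
\]
With $\hat c:=c_{t+1}\wedge2N$, Lemma \ref{lem:foc}(c) therefore yields $u'(c_t)\leq\E_t[u'(\hat c)]$ on $D_t$.

Define $\varphi$ on $[u'(2N),u'(1)]$ by $\varphi(u'(x))=\exp(-\kappa x)$. Then $\varphi'(u'(x))=\kappa\exp(-\kappa x)/|u''(x)|$, and the logarithmic derivative of this expression in $x$ is $\pi(x)-\kappa\leq0$. So $\varphi$ is increasing and convex, and Jensen's inequality gives $\exp(-\kappa c_t)\leq\E_t[\exp(-\kappa\hat c)]$ on $D_t$. Since $v_{t+1}\leq2N$,
\[
\hat c\geq c_{t+1}\wedge v_{t+1}=c_t+Rd_t+\eta_{t+1}-d_{t+1}^+.
\]
Also $\exp(\kappa d_{t+1}^+)=1+p_{t+1}$, even if $t+1=\tau$. Using Bernoulli's inequality and \eqref{eq:eta}, we arrive at
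\[
1+Rp_t\leq\exp(\kappa Rd_t)\leq\E_t\big[\exp(-\kappa\eta_{t+1})(1+p_{t+1})\big]=1+\E_t\big[\exp(-\kappa\eta_{t+1})p_{t+1}\big].
\]
Now $\exp(-\kappa\eta_{t+1})\leq1/\lambda$ unless $|\eta_{t+1}|>\log(1/\lambda)/\kappa$. Hence
\[
\exp(-\kappa\eta_{t+1})p_{t+1}\leq p_{t+1}/\lambda+\Gamma\eta_{t+1}^2,
\]
and \eqref{eq:p} follows because $\beta/\lambda=\lambda$.

\emph{Step 3: The shortfall is summable when wealth is large.} Fix $t$ and work on the event $A_t:=\{t<\tau,\ v_t\geq L+1\}$. Let $\rho$ be the first time $j\geq t$ at which $D_j$ fails. Since $p$ is bounded, iterating \eqref{eq:p} up to time $\rho$ gives
\[
p_t\leq\E_t\big[\lambda^{\rho-t}p_\rho\1_{\{\rho<\infty\}}\big]+\Gamma\sum_{j\geq1}\lambda^{j-1}\E_t[\eta_{t+j}^2].
\]
Suppose that $\rho<\infty$ and $p_\rho>0$. Then $\rho<\tau$ and $d_\rho>0$, so we must have $v_\rho<L$. As $d_j>0$ for $t\leq j<\rho$, \eqref{eq:v} shows that $G_\rho-G_t\leq v_\rho-v_t<-1$. By the Cauchy--Schwarz inequality, $(\rho-t)\sum_{j=1}^{\rho-t}\eta_{t+j}^2\geq1$. Consequently,
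\[
p_t\1_{A_t}\leq\Gamma\sum_{n\geq1}n\lambda^n\sum_{j=1}^n\E_t[\eta_{t+j}^2].
\]
Summing over $t$ and using \eqref{eq:eta}, we obtain
\begin{equation}\label{eq:sum}
\E\Big[\sum_tp_t\1_{A_t}\Big]\leq\Gamma.
\end{equation}

\emph{Step 4: Conclusion.} For $t<\tau$, sum \eqref{eq:v} from the last time $k\leq t$ with $v_k<L+1$, or from $0$ if there is no such time. As $d_j\leq p_j$ and $v_0\leq K+\bar d$, this gives
\[
v_t\leq(L+1)\vee(K+\bar d)+r\bar d+r\sum_jp_j\1_{A_j}+2\sup_j|G_j|.
\]
By \eqref{eq:eta} and \eqref{eq:sum}, it follows that $\E[\sup_{t<\tau}w_t]\leq\Gamma$, where $\sup\emptyset:=0$.

On $\Omega_K\cap\{\sup_tb_t=\infty\}$, we have $1\leq\tau<\infty$ and $w_\tau\geq b_\tau>N$. On this event, \eqref{eq:s} and \eqref{eq:w} give $w_{\tau-1}\geq N-RK\geq N/2$. Markov's inequality now yields
\[
\P\Big[\Omega_K\cap\Big\{\sup_tb_t=\infty\Big\}\Big]\leq\frac{2\exp(C\kappa(2N))}{N}
\]
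for all large $N$, where $C$ does not depend on $N$. By Assumption \ref{ass:prudence}, the right-hand side tends to zero along a sequence $N\to\infty$.
\end{proof}

Together with Propositions \ref{prop:bounded} and \ref{prop:stationary}, the theorem gives the following explicit criteria.

\begin{corollary}\label{cor:main}
Suppose that Assumption \ref{ass:prudence} holds.
\begin{enumerate}
\item[(a)] If $y$ is bounded by a constant, then consumption and assets tend to infinity on the event $\{\sum_t\Var_t[Y_t]=\infty\}$, and both are bounded on its complement.
\item[(b)] If $y$ is stationary and ergodic, then $c_\infty=\infty$ almost surely, unless $y_0$ is bounded and $Y_0$ is known at time $0$. In that case, $c_\infty<\infty$ almost surely.
\end{enumerate}
The assertions of divergence do not need Assumption \ref{ass:prudence}.
\end{corollary}

Here are three examples in which \eqref{eq:CW} fails. In each, $u$ is a power or logarithmic utility and the filtration is generated by the shocks. An optimal plan exists by Proposition \ref{prop:existence}.

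\begin{example}\label{ex:independent}
Let the $y_t$ be independent and uniformly bounded. Then $\Delta V_t=(1-\beta)^2\Var[y_t]$. So $c_\infty=\infty$ almost surely if $\sum_t\Var[y_t]=\infty$, and $c_\infty<\infty$ almost surely otherwise. For $y_t=1+(t+1)^{-\alpha}\eps_t$ with $\alpha>0$ and independent fair signs $\eps_t$, consumption diverges if and only if $\alpha\leq\frac12$.
\end{example}

\begin{example}
Let $y_t=\psi_1\cdots\psi_t$ with positive, nondegenerate, i.i.d.~permanent shocks such that $\E[|\log\psi_1|]<\infty$ and $\E[\psi_1]<R$. If $\E[\log\psi_1]\geq0$, then $\sup_ty_t=\infty$ and so $c_\infty=\infty$. If $\E[\log\psi_1]<0$, then $Y_t\to0$ geometrically fast, and the forecast $Z=0$ shows that $c_\infty<\infty$. The latter case includes permanent shocks with mean one.
\end{example}

\begin{example}
Let $y_t=1+R+\eps_t-R\eps_{t-1}$ with independent fair signs $(\eps_t)_{t\in\mathbb Z}$. Next period's income is always uncertain, but $Y_t=1+R-r\eps_{t-1}$ is known at time $t$. Hence $c_\infty<\infty$.
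\end{example}

\section{Sharpness of the condition on prudence}\label{sec:prudence}

If prudence grows logarithmically, the fear of a single loss of income which may never occur is enough to produce unbounded saving. To show this, we follow a two-point martingale along an uninterrupted monotone run and reduce the question to an infinite product. Herdegen and Kreher \cite{HK} use the same device to study loss of mass in discrete time.

\begin{theorem}\label{thm:sharp}
Suppose that $\liminf_{x\to\infty}\pi(x)/\log x>0$. Then there are initial assets and an income process, taking two values and changing at most once, such that $\P[B]=1$ and $\P[c_\infty=\infty]>0$.
\end{theorem}

\begin{proof}
Choose $K\geq1$ and $x_0\geq2$ such that $K\pi(x)\geq2\log x$ for $x\geq x_0$. Set $x_t:=x_0+t$ and
\[
p_t:=\frac{u'(x_t+K)-u'(x_t+K+1)}{u'(x_t)-u'(x_t+K+1)}\in(0,1).
\]
For $x\geq x_t$, we have $|u''(x+K)|=|u''(x)|\exp(-\int_x^{x+K}\pi(z)\dd z)\leq x_t^{-2}|u''(x)|$. Integrating over $x\in[x_t,x_t+1]$ shows that $p_t\leq x_t^{-2}$.

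Let $\zeta$ be a random time with values in $\NN\cup\{\infty\}$ and $\P[\zeta=t+1\,|\,\zeta>t]=p_t$. Then $\P[\zeta=\infty]=\prod_t(1-p_t)>0$. Let $y_t:=(K+R/r)\1_{\{t<\zeta\}}$, with its natural filtration, and $b_0:=x_0-1$. On every path, $Y_t=y_t$ for all large $t$. So the forecast $Z=y$ shows that $\P[B]=1$. Define
\[
c_t:=\begin{cases}x_t+K&\text{if }t<\zeta,\\x_{\zeta-1}&\text{if }t\geq\zeta.\end{cases}
\]
By \eqref{eq:b} and induction, $b_t=x_{t\wedge\zeta}-1>0$. So $c$ is a plan, and $\sum_t\beta^t|u(c_t)|$ is bounded. By the choice of $p_t$, the process $u'(c)$ is a martingale, and it is bounded by $u'(x_0)$. For any competing plan $\tilde c$ with assets $\tilde a$, concavity gives
\begin{align*}
\E\Big[\sum_{t=0}^T\beta^t\big(u(\tilde c_t)-u(c_t)\big)\Big]&\leq\E\Big[u'(c_T)\sum_{t=0}^T\beta^t(\tilde c_t-c_t)\Big]\\
&=\beta^{T+1}\E\big[u'(c_T)(a_{T+1}-\tilde a_{T+1})\big]\leq\beta^{T+1}u'(x_0)\frac{x_T}{1-\beta}.
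\end{align*}
The right-hand side tends to zero, so $c$ is optimal. Finally, $c_\infty=\infty$ on $\{\zeta=\infty\}$.
\end{proof}

\begin{corollary}
Suppose that $\pi$ is monotone near infinity. Then $\{c_\infty<\infty\}=B$ holds for all income processes and all initial assets that admit an optimal plan if and only if $\liminf_{x\to\infty}\pi(x)/\log x\leq0$.
\end{corollary}

\begin{proof}
For such $\pi$, the stated condition is equivalent to Assumption \ref{ass:prudence}. Apply Theorems \ref{thm:main} and~\ref{thm:sharp}.
\end{proof}

\section{Relation to Bessel processes in continuous time}\label{sec:bessel}

In this section, $y$ is bounded by a constant $\bar y$. We show that the process $V$ from \eqref{eq:V}, which decides whether consumption diverges, also measures how fast it does. First we need an upper bound on consumption.

\begin{lemma}\label{lem:bounded}
We have $b_t\leq c_t\leq b_t+\bar y$ and $|\Delta c_{t+1}|\leq R\bar y$. Moreover, $b_{t+1}>0$ on $\{c_t>R\bar y\}$.
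\end{lemma}

\begin{proof}
The lower bound is part of Lemma \ref{lem:foc}(a). It gives $\Delta b_{t+1}=r(b_t+y_t-c_t)\leq r\bar y$, so $h_t:=c_t-b_t-\bar y\leq a_t$ is bounded above by a deterministic linear function of $t$. On $\{c_{t+1}\geq c_t\}$, \eqref{eq:b} yields $h_{t+1}\geq Rh_t$. As $u'(c)$ is a supermartingale, $\P_t[c_{t+1}\geq c_t]>0$ almost surely. Hence $\P[h_t\geq\delta]>0$ for some $\delta>0$ would imply $\P[h_{t+n}\geq R^n\delta]>0$ for all $n$, which is impossible. So $h_t\leq0$. It follows that $|\Delta b_{t+1}|\leq r\bar y$, and this gives $|\Delta c_{t+1}|\leq R\bar y$ and $b_{t+1}\geq c_t-R\bar y$.
\end{proof}

Bessel limits for Markov chains with drift of order $1/x$ go back to Lamperti \cite{Lamperti}. Since $c$ need not be Markov, we use the following case of the diffusion approximation theorem \cite[Theorem 7.4.1]{EK}. Let $X^n\geq0$, $F^n$ and $A^n$ be c\`adl\`ag processes such that $A^n$ is nondecreasing, $X^n_0\to0$, and $X^n-F^n$ and $(X^n-F^n)^2-A^n$ are local martingales in the filtration generated by the three processes. Let $\nu>0$. Suppose that for every $k$, uniformly in $s\leq k\wedge\inf\{s':X^n_{s'}\vee X^n_{s'-}\geq k\}$, the jumps of the three processes are bounded by constants tending to zero and
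\begin{equation}\label{eq:EK}
F^n_s-\nu s\to0,\qquad A^n_s-4\int_0^sX^n_x\dd x\to0\quad\text{in probability}.
\end{equation}
Then $X^n$ converges in law to a squared Bessel process of dimension $\nu$ started at $0$.

\begin{theorem}\label{thm:bessel}
Suppose that $y$ is bounded, that $V_\infty=\infty$ almost surely, and that $x\pi(x)$ has a finite limit $\varrho$ as $x\to\infty$. Let $T(x):=\max\{t:V_t\leq x\}$. Then, as $n\to\infty$,
\[
\Big(\frac{c_{T(ns)}}{\sqrt n}\Big)_{s\geq0}
\]
converges in law, in the Skorokhod space, to a Bessel process of dimension $1+\varrho$ started at $0$. If in addition $V_t/t\to\sigma^2$ almost surely for a constant $\sigma>0$, then $(c_{\lfloor ns\rfloor}/(\sigma\sqrt n))_{s\geq0}$ has the same limit.
\end{theorem}

\begin{proof}
Since $u'>0$, the function $|u''|$ is integrable at infinity, which forces $\varrho\geq1$. By Theorem \ref{thm:main} and Proposition \ref{prop:bounded}, $c_t\to\infty$. All $o$- and $O$-terms below that involve random variables are meant pathwise. Set
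\[
\mu_t:=\E_t[\Delta c_{t+1}],\qquad\chi_t:=\E_t[(\Delta c_{t+1})^2],\qquad Q_t:=\sum_{j<t}(\chi_j+2^{-j}).
\]

\emph{Step 1: The drift.} As $\pi(x)\to0$, we have $u''(x+z)/u''(x)\to1$ as $x\to\infty$, uniformly in $|z|\leq R\bar y$. Taylor's formula therefore gives, with the same uniformity,
\[
u'(x+z)-u'(x)=u''(x)\Big(z-\frac{\varrho+o(1)}{2x}z^2\Big).
\]
By Lemma \ref{lem:bounded} and Lemma \ref{lem:foc}(c), it follows that for all large $t$,
\begin{equation}\label{eq:mu}
2c_t\mu_t=(\varrho+o(1))\chi_t.
\end{equation}
Since $\chi$ is bounded, this implies $\sum_{j<t}\mu_j^2=o(Q_t)+O(1)$.

\emph{Step 2: The two time scales agree.} Let $\bar e$ be as in \eqref{eq:ebar} and $s_t:=b_t+\E_t[Y_t]-c_t$. Then $|s_t|\leq\bar y$ by Lemma \ref{lem:bounded}. The identity \eqref{eq:w} holds for every forecast, and here it reads
\begin{equation}\label{eq:dc}
\Delta c_{t+1}-\bar e_{t+1}=Rs_t-s_{t+1}.
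\end{equation}
Taking conditional expectations gives $s_t=\beta\E_t[s_{t+1}]+(1-\beta)\mu_t/r$. By convexity,
\[
s_t^2\leq\beta\E_t[s_{t+1}^2]+(1-\beta)\mu_t^2/r^2.
\]
By L\'evy's extension of the Borel--Cantelli lemma, $\sum_{j<t}\E_j[s_{j+1}^2]=(1+o(1))\sum_{j<t}s_j^2+O(1)$. As $\beta<1$, Step 1 shows that both sums are $o(Q_t)+O(1)$. Now \eqref{eq:dc} and Minkowski's inequality give
\[
\big|\sqrt{Q_t}-\sqrt{V_t}\big|=o\big(\sqrt{Q_t}\big)+O(1).
\]
Since $V_t\to\infty$, we conclude that $Q_t\to\infty$ and $Q_t/V_t\to1$.

\emph{Step 3: Diffusion approximation.} Write $c_t^2=c_0^2+M_t+F_t$ for the Doob decomposition. By \eqref{eq:mu}, for all large $t$,
\begin{align*}
\Delta F_{t+1}&=2c_t\mu_t+\chi_t=(1+\varrho+o(1))\chi_t,\\
\Delta\langle M\rangle_{t+1}&=\E_t\big[(\Delta c_{t+1})^2(2c_t+\Delta c_{t+1})^2\big]-(\Delta F_{t+1})^2=(4+o(1))c_t^2\chi_t.
\end{align*}
The process $Q$ is predictable and strictly increasing, with bounded increments. So $S(x):=\max\{t:Q_t\leq x\}$ is a finite stopping time, $S$ has jumps of size one, and $S(Q_t)=t$. Since $\sum_t2^{-t}c_t^2<\infty$, we obtain
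\begin{equation}\label{eq:char}
F_t=(1+\varrho+o(1))Q_t,\qquad\langle M\rangle_t=(4+o(1))\int_0^{Q_t}c_{S(x)}^2\dd x.
\end{equation}
Define
\[
X^n_s:=\frac{c_{S(ns)}^2}n,\qquad F^n_s:=\frac{F_{S(ns)}}n,\qquad A^n_s:=\frac{\langle M\rangle_{S(ns)}}{n^2}.
\]
Up to and including the time at which $X^n$ reaches a level $k$, the jumps of these processes are bounded by a constant times $n^{-1/2}$, by Lemma \ref{lem:bounded}. If we stop when $X^n+|F^n|+A^n$ reaches a given level, all three processes are bounded, so the required local martingale properties follow by optional stopping. Finally, \eqref{eq:char} and $Q_{S(x)}=x+O(1)$ give \eqref{eq:EK} with $\nu=1+\varrho$. Thus $X^n$ converges in law to a squared Bessel process of this dimension.

It remains to change time. We have $c_{T(ns)}^2/n=X^n_{\theta_n(s)}$ with $\theta_n(s):=Q_{T(ns)}/n$. By Step 2 and since $V$ has bounded increments, the nondecreasing functions $\theta_n$ converge to the identity locally uniformly, almost surely. The limit of $X^n$ is continuous, so the first claim follows. For the second, write $c_{\lfloor ns\rfloor}^2/n=X^n_{Q_{\lfloor ns\rfloor}/n}$, note that $Q_{\lfloor ns\rfloor}/n\to\sigma^2s$, and use the scaling property of Bessel processes.
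\end{proof}

\begin{example}
Let $u'(x)=x^{-\gamma}$ with $\gamma>0$. Then $\varrho=\gamma+1$, and the limit $\mathcal R$ is a Bessel process of dimension $\gamma+2$. For bounded, stationary and ergodic income that is not forecastable, the ergodic theorem gives $V_t/t\to\sigma^2>0$. So $c_t^2/(\sigma^2t)$ converges in law to a chi-squared distribution with $\gamma+2$ degrees of freedom. In Example \ref{ex:independent}, $c_t$ is of order $t^{1/2-\alpha}$ for $\alpha<\frac12$ and of order $\sqrt{\log t}$ for $\alpha=\frac12$.

At positive times, rescaled marginal utility converges to $\mathcal R^{-\gamma}$, which is a strict local martingale. For logarithmic utility, this is the reciprocal of a three-dimensional Bessel process.
\end{example}

\appendix
\section{Auxiliary results}

The first result provides the benchmark used in the proof of Theorem \ref{thm:main}. One may think of $\xi$ as news about permanent income. Then $q$ is the precautionary saving and $\eta$ the change in consumption of an unconstrained consumer with constant prudence $\kappa$.

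\begin{lemma}\label{lem:cara}
Let $\kappa\geq1$, $H>0$, and let $(\xi_t)_{t\geq1}$ be adapted with $\sum_t\xi_t^2\leq H^2$. Then there is an adapted process $q$ with $|q_t|\leq H/r$ such that $\eta_{t+1}:=Rq_t-q_{t+1}+\xi_{t+1}$ satisfies $|\eta_{t+1}|\leq2RH/r$ and $\E_t[\exp(-\kappa\eta_{t+1})]=1$. Moreover, with $G_t:=\eta_1+\dots+\eta_t$ and a constant $C$ depending only on $\beta$ and $H$,
\begin{equation}\label{eq:qbound}
|q_t|\leq\exp(C\kappa)\sum_{j\geq1}\beta^j\E_t[|\xi_{t+j}|],\qquad\E\Big[\sum_t\eta_t^2+\sup_t|G_t|\Big]\leq\exp(C\kappa).
\end{equation}
\end{lemma}

\begin{proof}
On the space of bounded adapted processes with the essential supremum norm, the map
\[
(\Phi q)_t:=\frac\beta\kappa\log\E_t\big[\exp\big(\kappa(q_{t+1}-\xi_{t+1})\big)\big]
\]
is a contraction with constant $\beta$. It preserves the ball of radius $H/r$ because $\beta(H/r+H)=H/r$. Its fixed point $q$ has the first three properties.

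Write $\Gamma$ for quantities of the form $\exp(C\kappa)$, and let $g_t:=\exp(\kappa|q_t|)-1$. For bounded $X$, Jensen's inequality gives $|\log\E_t[\exp X]|\leq\log\E_t[\exp|X|]$. Hence
\[
1+Rg_t\leq\exp(\kappa R|q_t|)\leq\E_t\big[(1+g_{t+1})\exp(\kappa|\xi_{t+1}|)\big]\leq1+\E_t[g_{t+1}]+\Gamma\,\E_t[|\xi_{t+1}|].
\]
As $g$ is bounded and $|q_t|\leq g_t$, iteration gives the first bound in \eqref{eq:qbound}. By the Cauchy--Schwarz inequality, this implies $\E[\sum_tq_t^2]\leq\Gamma$ and so $\E[\sum_t\eta_t^2]\leq\Gamma$. Next, $0\leq\exp(-x)-1+x\leq x^2\exp|x|$ and $\E_t[\exp(-\kappa\eta_{t+1})]=1$ give
\[
0\leq\E_t[\eta_{t+1}]\leq\Gamma\,\E_t[\eta_{t+1}^2].
\]
So the predictable part of $G$ has expected total variation at most $\Gamma$. By Doob's $L^2$-inequality, the supremum of the absolute value of its martingale part has expectation at most $\Gamma$ as well.
\end{proof}

\begin{proposition}\label{prop:existence}
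If $\lim_{x\to\infty}u'(x)=0$ and $\E[u(1+Y_0)]<\infty$, then there is a unique optimal plan.
\end{proposition}

\begin{proof}
Every plan satisfies $(1-\beta)\sum_t\beta^tc_t\leq W:=b_0+Y_0$. Since $u^+(x)\leq u(1+x)+|u(1)|$, Jensen's inequality gives
\begin{equation}\label{eq:dom}
(1-\beta)\sum_t\beta^tu^+(c_t)\leq u(1+W)+|u(1)|\in L^1.
\end{equation}
The constant plan $c\equiv b_0$ has finite utility, so the optimal value is finite. The set of plans is convex and closed under almost sure convergence. Every sequence of nonnegative random variables has forward convex combinations that converge almost surely in $[0,\infty]$, by \cite[Lemma A1.1]{DS}. Applying this on $\Omega\times\NN_0$ and using concavity, we find a maximising sequence $c^n$ that converges almost surely, at each date, to a plan $c$.

For each $\eps>0$ there is $K_\eps$ with $u^+(x)\leq\eps x+K_\eps$. Hence $(1-\beta)\sum_{t\geq T}\beta^tu^+(c^n_t)\leq\eps W+K_\eps\beta^T$ for all $n$ and $T$. It follows that $\limsup_n\sum_t\beta^tu(c^n_t)\leq\sum_t\beta^tu(c_t)$ almost surely. By \eqref{eq:dom} and Fatou's lemma, $c$ is optimal. Uniqueness follows from strict concavity.
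\end{proof}

\begin{thebibliography}{99}
\bibitem{Freedman} D. Freedman, \emph{Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product}, Ann. Probab. \textbf{1} (1973), 910--925.
\end{thebibliography}

\end{document}
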